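\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\pr{\mathbb{P}}
\def\ex{\mathbb{E}}
\def\re{\mathbb{R}}
\def\ep{\varepsilon}
\def\GG{\mathcal{G}}
\def\tp{\tilde p}

\begin{document}
\title[]{Sharp error bounds for the local approximation of a metapopulation's equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent ABSTRACT.
We compare the equilibrium of a metapopulation, whose $n$ patches are scattered at random over a heterogeneous landscape, with the equilibrium $q(z)$ of Levins's model with the local parameters. Barbour, McVinish and Pollett gave two-sided bounds in regions where $q$ is bounded away from zero. We prove a bound that needs no such assumption. Suppose that about $M$ patches lie within one colonization radius, and that the landscape changes by a fraction at most $\ep$ per radius over $D$ radii around a patch. Then the error at that patch is at most of order $\ep^{2/3}+D^{-2}+M^{-1/2}$, with Gaussian tails. We also determine how the first two terms decrease away from the threshold of viability, and we show that all three are optimal. In particular, $M/\log n\to\infty$ is the exact condition on the number of patches for the approximation to be uniform.

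\section{Introduction}

Levins's model \cite{Levins} describes a metapopulation by a single number, the fraction of its patches that are occupied. How well it describes a system whose patches have positions and differ in quality is an old question. For statistically homogeneous landscapes, Ovaskainen and Cornell \cite{OC} derived expansions around Levins's model as the range of colonization grows. Finite heterogeneous landscapes were treated by Barbour, McVinish and Pollett \cite{BMP}, whose setting we adopt. They compared the equilibrium occupation probability of a patch at $z$ with the value $q(z)$ that Levins's model gives for the parameters at $z$. With $\ep$, $D$ and $M$ as in the abstract, their Theorems 3.1 and 3.2, combined in their Corollary 3.3, give an error of order
\begin{equation}\label{old}
 \frac{\ep+D^{-1}}{q_{\min}}+\frac1{q_{\min}^{2}}\sqrt{\frac{\log n}{M}},
\end{equation}
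provided that this is small compared with $q_{\min}$, the least value of $q$ in the neighbourhood considered. Where $q$ vanishes, only their upper bound is available, with an error of order $\ep^{1/2}+(\log n/M)^{1/2}$. We know of no later improvement.

Related problems have been studied without the random patches. For nonlocal logistic equations, the limit of short dispersal range is examined in \cite{BCV,Brasseur,SLY}. For reaction--diffusion equations, the scale $\ep^{2/3}$ is known from the corner layers that form where two equilibria exchange stability; see \cite{KS}. In another direction, Bramburger, Holzer and Williams \cite{BHW} show that non-degenerate steady states of a fixed graphon equation persist on large networks that approximate it. Here the kernel may shrink as $n$ grows, and the equilibrium may be degenerate.

In this paper, we replace \eqref{old} by a bound that holds in viable regions, in sinks and at the threshold between them, for all values of $n$ and of the colonization radius. The negative powers of $q_{\min}$ disappear from the random term, and so does the logarithm if a single patch is considered. The term $\ep/q_{\min}$ becomes $\min\{\ep^{2/3},\ep/\sqrt{q(z)}\}$, and the boundary term becomes $D^{-2}$ times an exponentially decaying factor. Examples show that these orders cannot be improved.

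Like \cite{BMP}, we exploit monotonicity by constructing subsolutions. The upper bound uses the weighted maximum argument that goes back to Keller \cite{Keller} and Osserman \cite{Osserman}. Near the threshold, the randomness is absorbed into a corrector, an idea from stochastic homogenization. The exponential corrector of Lemma \ref{L:exp} is analogous to the transformation used in \cite{HL}.

\section{The model and its equilibrium}

There are $n\ge2$ patches, at locations $z_1,\dots,z_n$ in a set $\Omega\subset\re^d$ of volume $A$. If they are occupied with probabilities $p\in[0,1]^n$, the migration pressure on patch $i$ is
\[
 S_i(p):=\frac{A}{n-1}\sum_{j\ne i}a(z_j)c(z_i,z_j;r)p_j,\qquad c(z,y;r):=r^{-d}c_z(|z-y|/r),
\]
where $r$ is the colonization radius. An empty patch is colonized at rate $f(S_i)$, and an occupied patch becomes empty at rate $e(z_i)$. This leads to the deterministic models of \cite{HG,OH}, which approximate stochastic patch occupancy models over bounded time intervals \cite{BMP15}. Their equilibria are the fixed points of
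\[
 E_n(p)_i:=\frac{f(S_i(p))}{e(z_i)+f(S_i(p))}.
\]
We make the following assumptions, all functions being measurable.
\begin{itemize}
\item[(A)] The $z_i$ are independent, with density $A^{-1}\sigma$ on $\Omega$.
\item[(B)] $0\le c_z(s)\le c_{\max}$, and $c_z(s)=0$ for $s>1$.
\item[(C)] $0\le a\le a_{\max}$, $\sigma\le\sigma_{\max}$ and $0<e_{\min}\le e\le e_{\max}$.
\item[(D)] $f$ is non-decreasing and concave, $f(0)=0$ and $0<L_f:=f'(0)<\infty$.
\end{itemize}
The map $E_n$ is continuous and monotone. Its iterates started from $(1,\dots,1)$ therefore decrease to a largest fixed point $p^*$, and
\begin{equation}\label{comp}
 u\in[0,1]^n\ \text{ and }\ u\le E_n(u)\quad\Longrightarrow\quad u\le p^*.
\end{equation}
We write
\[
 M:=\frac{(n-1)r^d}{A},\qquad \rho(z):=\int_\Omega a(y)c(z,y;r)\sigma(y)\,dy,\qquad R(z):=\frac{L_f\rho(z)}{e(z)}.
\]

Smoothness is needed only near the patch of interest. Fix $\rho_{\min}>0$, and let $0<\ep\le1\le D$. We call $z$ \emph{$(\ep,D)$-regular} if the closed ball with centre $z$ and radius $Dr$ is contained in $\Omega$ and if, on this ball, $\rho\ge\rho_{\min}$ and the functions $\log e$, $\log\rho$ and $\log(a\sigma)$ are Lipschitz with constant $\ep/r$. In the notation of \cite{BMP}, $\ep$ can be taken to be a multiple of $r(L_e+L_\rho+L_a+L_\sigma)$. We do not assume that $\Omega$ is connected, or that $c_z$ is continuous.

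The letters $C$, $\kappa$ and (without arguments) $c$ denote positive constants that depend only on $d$, $f$, $\rho_{\min}$ and the bounds in (B) and (C). The values of $C$ and $c$ may change from line to line.

\section{Accuracy of the approximation}

The local approximation $q(z)$, called $q_1(z)$ in \cite{BMP}, is the largest solution of
\[
 x=\frac{f(x\rho(z))}{e(z)+f(x\rho(z))}.
\]
It is positive exactly when $R(z)>1$. We measure the distance from this threshold by
\[
 \gamma(z):=q(z)\ \text{ if }R(z)\ge1,\qquad \gamma(z):=1-R(z)\ \text{ if }R(z)<1.
\]
For an $(\ep,D)$-regular point $z$, and with $\gamma=\gamma(z)$, define
\begin{equation}\label{bdef}
 b_\kappa(z):=D^{-2}e^{-\kappa D\sqrt\gamma}+
 \begin{cases}\ep(\gamma+\ep^{2/3})^{-1/2},&R(z)\ge1,\\[2pt]
 \ep^{2/3}e^{-\kappa\gamma^{3/2}/\ep},&R(z)<1.\end{cases}
\end{equation}
Note that $b_\kappa(z)\le D^{-2}+\ep^{2/3}$ in all cases.

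\begin{theorem}\label{T:main}
Under Assumptions A--D, there are constants $C$ and $\kappa$ such that, for every $(\ep,D)$-regular point $z$ and all $t>0$,
\[
 \pr\bigl(|p_i^*-q(z)|>Cb_\kappa(z)+t\bigm| z_i=z\bigr)\le Ce^{-\kappa Mt^2}.
\]
\end{theorem}

Integrating over $t$, and taking a union bound over $i$, gives the following.

\begin{corollary}\label{C:unif}
At an $(\ep,D)$-regular point,
\[
 \ex\bigl(|p_i^*-q(z)|\bigm|z_i=z\bigr)\le C\{b_\kappa(z)+M^{-1/2}\}.
\]
Moreover, with probability at least $1-C/n$, all patches at $(\ep,D)$-regular points satisfy
\[
 |p_i^*-q(z_i)|\le C\bigl\{b_\kappa(z_i)+\sqrt{\log n/M}\bigr\}.
\]
\end{corollary}

For example, take a fixed Lipschitz landscape and let $r\to0$, so that $\ep$ is of order $r$. At all patches at distance at least $2r^{2/3}$ from the boundary, the error is $O(r^{2/3}+\sqrt{\log n/M})$, whether or not there are sinks. If $q\ge r^{g}$ with $0\le g<2/3$, it is $O(r^{1-g/2}+\sqrt{\log n/M})$ outside a boundary layer of width $O(r^{1-g/2}\log(1/r))$. In comparison, \cite[Corollary 3.4]{BMP} gives an error $O(r^{1-g}\phi_n)$ outside a layer of width $O(1/\phi_n)$, for $g<1/2$ and $\phi_n\to\infty$, and requires $r^{2+2g}\phi_n^2M$ to grow faster than $\log n$.

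More can be said if the landscape is smoother, or if the kernel has a fixed shape. Put
\[
 s_d:=\min\{d,4\}/4,\qquad \lambda_M:=M^{-2/3}\ \ (d=1),\qquad \lambda_M:=M^{-1}\ \ (d\ge2).
\]

\begin{theorem}\label{T:ref}
Suppose that Assumptions A--D hold, that $z$ is $(\ep,D)$-regular and that $R(z)\ge1$.
\begin{itemize}
\item[(i)] Suppose that, where it is positive on the ball, $q$ is twice continuously differentiable, with Hessian of norm at most $(\ep/r)^2$. Then Theorem \ref{T:main} holds with $\ep(\gamma+\ep^{2/3})^{-1/2}$ in \eqref{bdef} replaced by $\ep^2(\gamma+\ep^{2/3})^{-2}$.
\item[(ii)] Suppose that the function $c_y$ is the same for all $y$ in the ball. Then, for each $\alpha>0$, there is a constant $C_\alpha$ such that
\[
 \pr\Bigl(|p_i^*-q(z)|>Cb_\kappa(z)+M^\alpha\bigl\{q(z)^{s_d}M^{-1/2}+\lambda_M\bigr\}\Bigm|z_i=z\Bigr)\le C_\alpha/M.
\]
\end{itemize}
\end{theorem}

Thus the deterministic error is $O(r^2)$ in the interior of a smooth viable region. Also, the random error decreases as the threshold is approached, whereas the corresponding term in \eqref{old} increases.

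We now turn to optimality. Let $B(\ell)$ be the closed ball of radius $\ell$ about the origin, and let $v_d$ be the volume of $B(1)$.

\begin{theorem}\label{T:opt}
Let $f(x)=x$, $a=\sigma=r=1$, $c_z=v_d^{-1}1_{[0,1]}$ and $\Omega=B(L)$. There are $c,C>0$, depending only on $d$, with the following properties.
\begin{itemize}
\item[(i)] Whenever $\ep$, $D^{-1}$ and $|R_0-1|$ are at most $c$, there exist $L$ and $e\colon\Omega\to[1/2,2]$ such that $0$ is $(\ep,D)$-regular, $R(0)=R_0$, and
\[
 \pr\bigl(p_i^*-q(0)\ge c\,b_C(0)\bigm|z_i=0\bigr)\to1\quad\text{as }n\to\infty.
\]
\item[(ii)] Let $e\equiv1-q$ with $0<q\le1/2$, and let $L\ge M+1$. If $\alpha>0$ and $q^{s_d}M^{-1/2}\ge M^\alpha\lambda_M$, then, for $M\ge M_0(\alpha,d)$,
\[
 \pr\bigl(|p_i^*-q|\ge c\,q^{s_d}M^{-1/2}\bigm|z_i=0\bigr)\ge1/2.
\]
\item[(iii)] Let $e\equiv1/2$ and $1\le M\le n^{1/2}$. With probability tending to one as $n\to\infty$, some patch in $B(L/2)$ has $|p_i^*-1/2|\ge c\min\{1,\sqrt{\log n/M}\}$.
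\end{itemize}
\end{theorem}

By (i), the function $b_\kappa$ is optimal jointly in $\ep$, $D$ and $\gamma$, up to the values of the constants. By (ii) with $q=1/2$ and by (iii), both random terms in Corollary \ref{C:unif} are optimal. In particular, uniform approximation fails if $M=O(\log n)$.

Finally, the remarks after Theorem 3.1 of \cite{BMP} suggest that $\sup R<1$ should force extinction. This is true, and the proof is elementary.

\begin{proposition}\label{P:ext}
Under Assumptions A--D, if $R\le1-g$ on $\Omega$ for some $g>0$, then
\[
 \pr(p^*\ne0)\le n\exp\{-Mg^2e_{\min}/(4L_fa_{\max}c_{\max})\}.
\]
\end{proposition}

\section{Discussion}

The form of \eqref{bdef} has a simple heuristic explanation. A disturbance decays at a rate of about $\gamma$ while spreading diffusively, and so it is felt over about $\gamma^{-1/2}$ radii. Over this distance, the landscape changes by $\ep\gamma^{-1/2}$. The change is as large as $\gamma$ itself when $\gamma=\ep^{2/3}$, and this fixes the width of the transition between a viable region and a sink. A ball of the same radius contains about $M\gamma^{-d/2}$ patches, which accounts for the term $q^{d/4}M^{-1/2}$.

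Nothing beyond Assumptions A--D is required outside the ball around $z$. Theorem \ref{T:main} therefore gives two-sided bounds near abrupt changes of habitat, a case left open in \cite[Section 4]{BMP}. Locality also matters at the edge of $\Omega$. For a fixed kernel, $\rho$ typically drops by a constant factor within distance $r$ of the edge, so that $r$ times its global Lipschitz constant is not small.

Our results have some limitations. We have not evaluated the constants, whereas those in \cite{BMP} are explicit. If $e$ and $\rho$ do vary slowly on all of $\Omega$, the one-sided bound of \cite[Theorem 3.1]{BMP} applies right up to the boundary, where ours is uninformative. Theorems \ref{T:ref}(ii) and \ref{T:opt}(ii) determine the dependence of the random error on $q$ only up to a factor $M^{o(1)}$, and we have not proved a matching lower bound in the window where $\lambda_M$ is the dominant term. Kernels of unbounded range are not treated.

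\section{Appendix: Auxiliary results}

Rescale so that $r=1$, take $z=0$, and condition throughout on $z_i=0$. We write $q$, $\gamma$ and $b$ for $q(0)$, $\gamma(0)$ and $b_\kappa(0)$. Patches are identified with their locations, and $p(x)$ is the value of $p^*$ at the patch $x$.

Since $\gamma\le1$, the quantity $b$ is bounded away from zero if $\ep$ or $D^{-1}$ is. In proving Theorems \ref{T:main} and \ref{T:ref}, we may thus assume that $\ep$, $D^{-1}$ and $M^{-1}$ are small. We may also assume that $D\le M$, because reducing $D$ to $M$ adds at most $M^{-2}$ to $b$.

For $x\in B(D)$, define
\[
 F_x(s):=\frac{f(\rho(x)s)}{e(x)+f(\rho(x)s)},\qquad H_x(s):=\frac{s}{F_x(s)}=s+\frac{e(x)s}{f(\rho(x)s)},
\]
with $H_x(0):=1/R(x)$. The function $F_x$ is concave and non-decreasing.

\begin{lemma}\label{L:scalar}
Let $x,y\in B(D)$.
\begin{itemize}
\item[(a)] $H_x(s)-s$ is non-decreasing, and $H_x(q(x))\ge1$, with equality if $q(x)>0$.
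\item[(b)] $|\log H_x(s)-\log H_y(s)|\le2\ep|x-y|$ for all $s\ge0$. Both $|H_x(s)-H_y(s)|$, for $s\le1$, and $|q(x)-q(y)|$ are at most $C\ep|x-y|$.
\item[(c)] If $s\ge q(x)/2>0$, then $F_x(s)-q(x)=\vartheta\,(s-q(x))$ with $0\le\vartheta\le1-q(x)/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $f(s)/s$ is non-increasing. For (b), $f(us)/f(s)$ lies between $1$ and $u$, and $H_x(1)\le1+e_{\max}/f(\rho_{\min})$. If $q(x)>q(y)$, then (a) gives
\[
 q(x)-q(y)\le H_y(q(x))-1=H_y(q(x))-H_x(q(x)).
\]
For (c), concavity shows that $\vartheta$ is largest at $s=q(x)/2$. There $H_x(s)\le1-s$ by (a), so that $F_x(s)\ge s(1+s)$ and $\vartheta\le1-s$.
\end{proof}

For $x\in B(D)$ and $y\in\Omega\setminus\{x\}$, put $k(x,y):=a(y)c(x,y;1)/\rho(x)$, and put $k(x,y):=0$ for other $y$. Then $k\le k_0:=a_{\max}c_{\max}/\rho_{\min}$. Define
\[
 Pg(x):=\int k(x,y)g(y)\sigma(y)\,dy,\qquad Kg(x):=\frac1M\sum_jk(x,z_j)g(z_j),\qquad V:=K1-1.
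\]
Then $P1=1$, and $p(x)=F_x(Kp(x))$ at each patch in $B(D)$. When a kernel acts at $x$, we write $\xi:=y-x$ for the jump. For $x\in B(D-1)$ and unit vectors $v$,
\begin{equation}\label{Pmom}
 |P\xi|\le C\ep,\qquad P(\xi\cdot v)^2\ge c.
\end{equation}
The first inequality follows from radial symmetry and the regularity of $a\sigma$. The second holds because $\xi$ has a bounded density on $B(1)$.

Let $\nu:=M^{-1}\sum_j\delta_{z_j}-\sigma(y)\,dy$, so that $(K-P)g(x)=\nu(k(x,\cdot)g)$. Given the positions of $m+1$ patches, including patch $i$, we can write $\nu=\nu^\circ+\nu'$. Here $\nu^\circ$ is the sum, over the other patches, of the independent centred measures $\nu_j:=M^{-1}(\delta_{z_j}-A^{-1}\sigma\,dy)$, and $\nu'$ is non-random, with total variation at most $(2m+1)/M$. We write $\|\cdot\|_s$ for the $L^s$ norm of a random variable under such a conditioning.

\begin{lemma}\label{L:samp}
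\begin{itemize}
\item[(a)] If $|ug|\le M$, then $\ex e^{u\nu^\circ(g)}\le\exp\{u^2M^{-1}\int g^2\sigma\}$.
\item[(b)] If $m\le2$, $|g|\le g_0$ and $\int g^2\sigma\le g_0^2$, then $\|\nu(g)\|_s\le C_sg_0M^{-1/2}$.
\item[(c)] If $m\le2$, $|g(x,y)|\le1$, and $g$ vanishes unless $x$ and $y$ lie in a given ball of radius $\ell\ge1$, then $\|\iint g\,d\nu\,d\nu\|_s\le C_s\ell^d/M$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from $e^w\le1+w+w^2$ for $|w|\le1$, and (b) follows from (a) with $u=\pm M^{1/2}/g_0$.

For (c), take $s$ even and restrict all measures to the ball. The $s$-th moment is at most the total variation of $\ex\nu^{\otimes2s}$. Expand $\nu=\nu'+\sum_j\nu_j$, and partition the $2s$ factors into blocks according to the summand that they use. Since $\ex\nu_j=0$, a block of size one contributes at most $5/M$. A block of size $h\ge2$ contributes at most
\[
 (5/M)^h+\sum_j\ex\|\nu_j\|_{TV}^h\le C_h\ell^dM^{1-h}.
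\]
In both cases, a block of size $h$ contributes at most $C_h(\ell^d/M)^{h/2}$. Each partition thus contributes at most $C_s(\ell^d/M)^s$.
\end{proof}

The expected number of patches in $B(D)$ is at most $CM^{d+1}$. A union bound over these patches, or over pairs of them, therefore costs only a fixed power of $M$.

Let $\GG_\delta$ be the event that $|(K-P)g(x)|\le\delta$ for every patch $x\in B(D-1)$ and every monomial $g$ of degree $0$, $1$ or $2$ in the coordinates of $\xi$. Put $\delta_M:=C(\log M/M)^{1/2}$, with $C$ large. Lemma \ref{L:samp}(a) and a union bound give
\begin{equation}\label{good}
 \pr(\GG_\delta^c)\le\min\{e^{-cM\delta^2},M^{-1}\},\qquad \delta_M\le\delta\le1.
\end{equation}

\section{Appendix: Bounds for a fixed configuration}

In this section, the patches are fixed. A function $\phi$ on the patches in $B(3D/4+1)$ is a \emph{$(\delta,\eta)$-corrector} if $|\phi-1|\le\eta$ and if, for all patches $x\in B(3D/4)$ and $y$ with $|y-x|\le1$,
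\[
 |\phi(y)/\phi(x)-1|\le\sqrt\delta,\qquad |U(x)|\le\delta,\qquad\text{where } U:=K\phi/\phi-1.
\]
On $\GG_\delta$, the constant $1$ is a $(\delta,0)$-corrector, with $U=V$. Throughout the section, we suppose that $\GG_{\sqrt\delta}$ holds, that $\phi$ is a $(\delta,\eta)$-corrector, and that $\eta$ and
\[
 \omega:=\omega_0+\delta,\qquad\text{where } \omega_0:=\ep^{2/3}+D^{-2},
\]
are smaller than a suitable constant.

Define a Markov kernel on the patches by $Qg:=K(\phi g)/K\phi$, so that $K(\phi g)=\phi(1+U)Qg$. Its entries are those of $K$, multiplied by $1+O(\sqrt\delta)$. Hence \eqref{Pmom} gives, on $B(3D/4)$,
\begin{equation}\label{Qmom}
 \beta:=\max|Q\xi|\le C(\ep+\sqrt\delta)\le C\sqrt\omega,\qquad Q(\xi\cdot v)_+\ge\tfrac12\{Q(\xi\cdot v)^2-\beta\}\ge c.
\end{equation}

\begin{lemma}\label{L:crude}
Every patch $x_0\in B(D/2)$ satisfies $|p(x_0)-q(x_0)|\le C\{\omega+\eta q(x_0)\}$.
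\end{lemma}

\begin{proof}
Let $\ell:=\omega^{-1/2}/4\le D/4$, and note that $\ep\ell\le\omega$. We use only patches within distance $\ell+1$ of $x_0$, and we translate so that $x_0=0$. Put $u(x):=1-|x|^2/\ell^2$. For a patch $x$ with $|x|<\ell$, let
\[
 \Delta:=u(y)-u(x)=-\ell^{-2}(2x\cdot\xi+|\xi|^2).
\]
By \eqref{Qmom}, we have $|\Delta|\le3/\ell$ and $Q\Delta\ge-C\ell^{-2}$. Also $Q\Delta_+^2\ge(Q\Delta_+)^2\ge c\ell^{-2}$ if $|x|\ge\ell/2$.

{\bf L.} Since $(u+\Delta)_+^2\ge u^2+2u\Delta+\Delta_+^2$ for $u\ge0$, we have
\[
 Q(u_+^2)\ge u^2-C\ell^{-2}u+c\ell^{-2}1\{|x|\ge\ell/2\}\ge(1-C'\ell^{-2})u^2.
\]
For the last step, the final two terms of the middle expression have a non-negative sum if $u$ is below a small constant, and otherwise $u\le Cu^2$. So, for $\mu>0$, the function $h:=\mu\phi u_+^2$ satisfies $Kh\ge(1-C_1\omega)h$.

Choose $\mu$ so that $(1+\eta)\mu=q-C_2\omega$, with $C_2$ large; if this is not positive, the lower bound is trivial. By Lemma \ref{L:scalar}, on $B(\ell)$,
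\[
 H_x(h)\le H_0(q-C_2\omega)+C\ep\ell\le1-C_1\omega.
\]
Hence $F_x(Kh)\ge F_x((1-C_1\omega)h)\ge h$. Now \eqref{comp} gives $p(0)\ge(1-\eta)\mu\ge q-2\eta q-C_2\omega$.

{\bf U.} This time, let $(1-\eta)\mu=q+C_2\omega$, and put $w:=p/\phi-\mu\le2$. Let $w^*$ be the maximum of $u^2w$ over the patches in $B(\ell)$, attained at $x$. Since $p(0)\le(1+\eta)(\mu+w^*)$, it is enough to show that $w^*\le C\omega$. This is clear if $w^*\le0$ or if $u(x)\le6/\ell$.

Otherwise, $u(y)\ge u(x)/2$ and $w(y)\le w^*u(y)^{-2}$ whenever $|y-x|\le1$. Taylor's formula gives $(u+\Delta)^{-2}\le u^{-2}-2u^{-3}\Delta+48u^{-4}\Delta^2$. Therefore, at $x$,
\[
 Qw\le w+C\omega w^*u^{-4}=w+C\omega w^2/w^*,
\]
and so
\[
 \frac{Kp}{p}=(1+U)\frac{\mu+Qw}{\mu+w}\le1+\omega+C\omega\frac{w}{w^*}.
\]
On the other hand, $p(x)\ge q+C_2\omega+w/2$. Lemma \ref{L:scalar} then gives $H_x(p)\ge1+\omega+w/2$, if $C_2$ is large. In particular, $F_x(p)<p=F_x(Kp)$, so that $Kp>p$ and
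\[
 Kp/p=H_x(Kp)\ge1+\omega+w/2.
\]
The two bounds on $Kp/p$ show that $w^*\le C\omega$.
\end{proof}

Away from the threshold, the bound can be improved by a contraction argument. Put $\theta:=1-\gamma/3$ and $\ell:=c_0\min\{D,\gamma/\ep\}$, with $c_0$ small. Let $Y$ be the Markov chain with kernel $Q$ started at $0$, let $\ex^Y$ be its expectation, and let $\tau$ be its exit time from $B(\ell)$.

\begin{lemma}\label{L:det}
If $C_0$ is large enough and $\gamma\ge C_0\omega$, then
\begin{equation}\label{fine}
 |p(0)-q|\le C\Bigl\{b+\eta q+q\sum_{m\ge0}\theta^m\,\ex^Y\bigl(|U(Y_m)|;\,m<\tau\bigr)\Bigr\}.
\end{equation}
For every value of $\gamma$,
\begin{equation}\label{gen}
 |p(0)-q|\le C(b+\delta+\eta q).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\gamma\ge C_0\omega$. Then $\ell+1\le D/2$, and $\ep(\ell+1)$ is a small multiple of $\gamma$. Put $\tp:=p/\phi$ and $s:=Kp/\phi=(1+U)Q\tp$.

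{\bf C1.} Let $R(0)>1$, so that $\gamma=q$. By Lemmas \ref{L:scalar}(b) and \ref{L:crude}, both $\tp(x)$ and $q(x)$ are within $q/10$ of $q$ on $B(\ell+1)$, and so $Kp\ge2q/3$ on $B(\ell)$. There, Lemma \ref{L:scalar}(b) and (c) give
\[
 p=F_0(Kp)+O(q\ep|x|)=q+\vartheta(Kp-q)+O(q\ep|x|),\qquad0\le\vartheta\le\theta.
\]
Dividing by $\phi$, we find that
\[
 \tp-q=\vartheta(s-q)+(1-\vartheta)q(\phi^{-1}-1)+O(q\ep|x|).
\]
Since $|s-q|\le Q|\tp-q|+2q|U|$, the function $w:=(|\tp-q|-2\eta q)_+$ satisfies
\begin{equation}\label{contr}
 w\le\theta Qw+Cq(|U|+\ep|x|)\ \text{ on }B(\ell),\qquad w\le C\gamma\ \text{ on }B(\ell+1).
\end{equation}

{\bf C2.} Let $R(0)<1$, so that $q=0$. On $B(\ell)$, we have
\[
 \tp\le R(x)s\le(1-\gamma)e^{2\ep\ell}(1+\delta)Q\tp\le\theta Q\tp.
\]
On $B(\ell+1)$, we have $q(x)\le C\gamma$, and hence $\tp\le C\gamma$ by Lemma \ref{L:crude}. Thus \eqref{contr} holds with $w:=\tp$.

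{\bf C3.} Iterating \eqref{contr} gives
\[
 w(0)\le C\gamma\,\ex^Y\theta^\tau+Cq\sum_{m\ge0}\theta^m\,\ex^Y\bigl(|U(Y_m)|+\ep|Y_m|;\,m<\tau\bigr).
\]
We have $\ex^Y|Y_{m\wedge\tau}|\le\sqrt m+\beta m$ and $\beta\le C\sqrt\gamma$. The terms in $\ep|Y_m|$ therefore contribute at most $Cq\ep\gamma^{-3/2}\le Cb$.

Next, let $\mu$ be a small multiple of $\sqrt\gamma$. For each coordinate $l$, we have $Qe^{\pm\mu\xi_l}\le1+\mu\beta+\mu^2\le1/\theta$. So $\theta^m\sum_l\cosh(\mu Y_{m,l})$, stopped at $\tau$, is a supermartingale, and $\ex^Y\theta^\tau\le2de^{-\mu\ell/\sqrt d}$. For $\kappa$ small enough, it follows that
\begin{equation}\label{exit}
 \gamma\,\ex^Y\theta^\tau\le C\gamma\bigl(e^{-2\kappa D\sqrt\gamma}+e^{-2\kappa\gamma^{3/2}/\ep}\bigr)
 \le C\bigl(D^{-2}e^{-\kappa D\sqrt\gamma}+\ep^{2/3}e^{-\kappa\gamma^{3/2}/\ep}\bigr)\le Cb.
\end{equation}
This proves \eqref{fine}, and hence also \eqref{gen} when $\gamma\ge C_0\omega$.

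{\bf C4.} By considering the larger of $\ep^{2/3}$ and $D^{-2}$, we see from \eqref{bdef} that
\begin{equation}\label{near}
 \gamma\le2C_0\omega_0\quad\Longrightarrow\quad\omega_0\le Cb.
\end{equation}
If $\gamma<C_0\omega$, then either $\omega_0\le\delta$ or \eqref{near} applies. In both cases, \eqref{gen} follows from Lemma \ref{L:crude}.
\end{proof}

\section{Appendix: Proofs of the error bounds}

Taking $\phi=1$ in \eqref{gen} already gives an error of order $b+\delta_M$. To remove the logarithm near the threshold, we need a better corrector.

\begin{lemma}\label{L:corr}
If $\omega_0\le\delta_M$, then, with probability at least $1-C/M$, there is an $(M^{-1/2},M^{-1/3})$-corrector.
\end{lemma}

\begin{proof}
Let $m:=\lceil M^{1/(4d+4)}\rceil$. Then $m\le D/8$ and $\ep\sqrt m\le1$. Define
\[
 \phi:=\frac1m\sum_{l<m}K^l1,\qquad\text{so that}\qquad K\phi-\phi=\frac1m\sum_{l<m}K^lV.
\]
On $\GG_{\delta_M}$, we have $|K^l1-1|\le2m\delta_M\le M^{-1/3}$ at the patches in $B(3D/4+1)$, for all $l\le m$. This gives the first two requirements of a corrector. For the third, it is enough to show that $|\sum_{l<m}K^lV|\le mM^{-1/2}/2$ at the patches in $B(3D/4)$. We use the identity
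\begin{equation}\label{duh}
 \sum_{l<m}K^lV=\sum_{l<m}P^lV+\sum_{j+l\le m-2}K^j(K-P)P^lV.
\end{equation}

The first sum, evaluated at $x$, is $\nu(g)$, where $g(y):=\sum_{l<m}P^l[k(\cdot,y)](x)$. Note that $\int g\sigma=m$. Let $X$ be the chain with kernel $P$ started at $x$, and let $h(y'):=\{1+(y'_1-y_1)^2\}^{1/2}$. This function is convex and $1$-Lipschitz, and its second derivative in $y_1'$ is bounded below when $|y'-y|\le2$. Hence \eqref{Pmom} gives
\[
 Ph(y')-h(y')\ge c1\{|y'-y|\le1\}-C\ep.
\]
Summing along the chain, we obtain
\[
 g(y)\le k_0\sum_{l<m}\pr(|X_l-y|\le1)\le C(\ex|X_m-x|+\ep m)\le C\sqrt m.
\]
So $\int g^2\sigma\le Cm^{3/2}$, and $\|\nu(g)\|_s\le C_sm^{3/4}M^{-1/2}$ by Lemma \ref{L:samp}(b).

In the second sum, $(K-P)P^lV(y)$ is a double integral against $\nu$ of a bounded function supported within distance $m$ of $y$. By Lemma \ref{L:samp}(c), its $L^s$ norm is at most $C_sm^d/M\le C_sM^{-3/4}/m$.

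Now apply Markov's inequality, with $s$ large depending on $d$, and take a union bound. Outside an event of probability $C/M$, we have $|\nu(g)|\le mM^{-1/2}/4$ and $|(K-P)P^lV|\le M^{-1/2}/(8m)$ for all the patches and indices involved. Since $K^j1\le2$, the required bound follows from \eqref{duh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
After adjusting the constants, it is enough to show that
\[
 \pr\bigl(|p(0)-q|>C(b+t)\bigr)\le Ce^{-cMt^2}\qquad\text{for }M^{-1/2}\le t\le c.
\]
For $t\ge\delta_M$, this follows from \eqref{good} and from \eqref{gen} with $\phi=1$ and $\delta=t$. So let $t<\delta_M$. Then $M^{-1}\le e^{-cMt^2}$, and events of probability $O(1/M)$ can be discarded. In particular, we work on $\GG:=\GG_{\delta_M}$.

{\bf P1.} Suppose that $\gamma<C_0(\omega_0+\delta_M)$. If $\omega_0\ge\delta_M$, then $\delta_M\le Cb$ by \eqref{near}, and \eqref{gen} with $\phi=1$ is sufficient. If $\omega_0<\delta_M$, use \eqref{gen} with the corrector of Lemma \ref{L:corr}. As $q\le2C_0\delta_M$, the error is at most $C(b+M^{-1/2})$.

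{\bf P2.} Suppose that $\gamma\ge C_0(\omega_0+\delta_M)$. By \eqref{fine} with $\phi=1$, we need only bound
\[
 W:=\sum_{m\ge0}(1-\theta)\theta^m\,\ex^Y\bigl(|V(Y_m)|;\,m<\tau\bigr).
\]
The transition probabilities of $Y$ are at most $C/M$. So the paths with $m<\tau$ for which $Y_0,\dots,Y_m$ are not all distinct have total probability at most $Cm^2/M$. Their contribution to $W$ is at most
\[
 C\delta_M/(\gamma^2M)\le C/(M\delta_M)\le Ct.
\]

Let $W'$ be the contribution of the remaining paths. On $\GG$, we have $Q\le K/(1-\delta_M)$ entrywise. Jensen's inequality thus shows that $\ex(e^{MtW'};\GG)$ is at most
\[
 1+\sum_{m\ge0}\frac{(1-\theta)\theta^m}{(1-\delta_M)^m}\sum_{j_1,\dots,j_m}
 \ex\Bigl(e^{Mt|V(z_{j_m})|}\prod_{l=1}^m\frac{k(z_{j_{l-1}},z_{j_l})}{M}1\{z_{j_l}\in B(\ell)\}\Bigr),
\]
where $j_0=i,j_1,\dots,j_m$ are distinct. Given the positions of these $m+1$ patches, Lemma \ref{L:samp}(a) bounds the expectation of the exponential by
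\[
 2\exp\{k_0Mt^2+k_0(2m+1)t\}.
\]
Since $P1=1$ and $MA=n-1$, the expectations of the products sum to at most $1$. Also $t<\delta_M\le\gamma/C_0$, so that $\theta(1-\delta_M)^{-1}e^{2k_0t}\le1-\gamma/6$ if $C_0$ is large. Hence $\ex(e^{MtW'};\GG)\le Ce^{k_0Mt^2}$, and
\[
 \pr\bigl(\{W'>(k_0+1)t\}\cap\GG\bigr)\le Ce^{-Mt^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ref}(i)]
In step C1, apply Lemma \ref{L:scalar}(c) to $F_x$ in place of $F_0$, and take $w(x):=(|\tp(x)-q(x)|-3\eta q)_+$. The term $Cq\ep|x|$ in \eqref{contr} is then replaced by $|Qq(x)-q(x)|$, which is at most $C(\ep\beta+\ep^2)$ by Taylor's formula. Its contribution in step C3 is at most
\[
 C(\ep\beta+\ep^2)/\gamma\le C(\ep^2/\gamma^2+\beta^2).
\]
Both \eqref{exit} and \eqref{near} remain true for the new $b$, and $\ep^2\le Cb$. The extra term $\beta^2$ is at most $C(\ep^2+\delta)$, so that \eqref{gen} is unchanged. In step P2, we have $\beta\le C(\ep+\delta_M)$, and so $\beta^2\le C(b+t)$. The rest of the proof is as before.
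\end{proof}

Now suppose that $c_y$ does not depend on $y\in B(D)$. Let $J$ be the probability density proportional to $c_0(|\cdot|)$, where $c_0$ here denotes the kernel at the origin, and set $J(0):=0$. Regularity implies that $J\le C$, that $\sigma\ge c$ on $B(D)$, and that
\[
 k(x,y)\sigma(y)=J(y-x)\{1+O(\ep)\},\qquad x\in B(D-1).
\]
For $0<\lambda\le1$, define
\[
 G:=\sum_{l\ge0}(1-\lambda)^lJ^{*(l+1)},\qquad \chi(x):=\int_{B(D)}\frac{G(x-y)}{\sigma(y)}\,\nu(dy).
\]

\begin{lemma}\label{L:exp}
Let $0<\alpha\le1/20$ and $M^{4\alpha}\lambda_M\le\lambda\le1$. Put
\[
 \eta:=M^{\alpha-1/2}\lambda^{s_d-1}\le M^{-\alpha},\qquad \varrho:=M^{3\alpha}\lambda_M+\ep^2.
\]
With probability at least $1-C_\alpha/M$, the function $\phi:=e^{(1-\lambda)\chi}$ is a $(C(\lambda\eta+\varrho),2\eta)$-corrector, and $|\chi|\le\eta$ and $|U-\lambda\chi|\le C\varrho$ at the patches in $B(3D/4)$.
\end{lemma}

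\begin{proof}
Since $J$ is a bounded symmetric density on $B(1)$, its Fourier transform satisfies $1-\hat J(\zeta)\ge c(|\zeta|^2\wedge1)$. Hence
\[
 |\hat G(\zeta)|\le C|\hat J(\zeta)|/(\lambda+|\zeta|^2\wedge1).
\]
By Plancherel's identity, for $|h|\le2$,
\[
 \int G^2\le C\lambda^{2s_d-2}\log M,\qquad \int\{G(\cdot+h)-G\}^2\le CM\beta_0^2,\qquad\text{where }\beta_0^2:=\lambda_M\log M.
\]
Because $G=J+(1-\lambda)J*G$, the squares of the supremum norms satisfy the same bounds. Lemma \ref{L:samp}(b) thus gives
\begin{equation}\label{chi}
 \|\chi(x)\|_s\le C_sM^{-\alpha}\eta\log M,\qquad \|\chi(y)-\chi(x)\|_s\le C_s\beta_0\quad(|y-x|\le2).
\end{equation}

Write $\chi=V_0+(1-\lambda)J*\chi$, where $V_0$ is defined like $\chi$, with $J$ in place of $G$. Let $x\in B(3D/4)$, and put $\chi_x:=\chi-\chi(x)$. By the approximation for $k\sigma$ above, the two quantities
\[
 V(x)-V_0(x)\qquad\text{and}\qquad P\chi_x(x)-\{J*\chi(x)-\chi(x)\}
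\]
have $L^s$ norms at most $C_s\ep\beta_0$. Furthermore,
\begin{align*}
 (K-P)\chi_x(x)={}&(K-P)V_0(x)-V(x)V_0(x)\\
 &+(1-\lambda)\int_{|u-x|\le2}\nu\bigl(k(x,\cdot)\{J(\cdot-u)-J(x-u)\}\bigr)\chi_x(u)\,du.
\end{align*}
By Lemma \ref{L:samp}(b) and (c), by \eqref{chi}, and by the Minkowski and Cauchy--Schwarz inequalities, this has $L^s$ norm at most $C_s(M^{-1}+M^{-1/2}\beta_0)\le C_s\beta_0^2$.

Take $s$ large, depending on $\alpha$ and $d$, and use Markov's inequality and a union bound. With probability at least $1-C_\alpha/M$, the event $\GG_{\delta_M}$ holds and, at all the patches concerned, $|\chi|\le\eta$, $|\chi_x(y)|\le\sqrt\varrho$ for $|y-x|\le1$, and the three remainders above are at most $C\varrho$. Then
\begin{align*}
 U(x)&=K(e^{(1-\lambda)\chi_x})(x)-1=V(x)+(1-\lambda)K\chi_x(x)+O(\varrho)\\
 &=V_0(x)+(1-\lambda)\{J*\chi(x)-\chi(x)\}+O(\varrho)=\lambda\chi(x)+O(\varrho).\qedhere
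\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ref}(ii)]
We may assume that $\alpha$ is small and that $M$ is large, depending on $\alpha$. Apply Lemma \ref{L:exp} with $\lambda:=\min\{1,q+M^{4\alpha}\lambda_M\}$. Since $\sqrt\varrho\ge\delta_M$, the bound \eqref{gen} applies on $\GG_{\delta_M}$, and it gives an error of at most $C(b+\lambda\eta+\varrho)$. Now $\ep^2\le Cb$ and $\lambda_M^{s_d}M^{-1/2}\le\lambda_M$. The error is therefore at most
\[
 Cb+CM^{5\alpha}(q^{s_d}M^{-1/2}+\lambda_M).
\]
It remains to replace $\alpha$ by $\alpha/6$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:ext}]
Given $z_j$, we have $L_fS_j(1)/e(z_j)=R(z_j)+\nu^\circ(h)$, where
\[
 h(y):=L_fa(y)c(z_j,y;1)/e(z_j)\le h_0:=L_fa_{\max}c_{\max}/e_{\min},\qquad \int h^2\sigma\le h_0.
\]
By Lemma \ref{L:samp}(a) with $u=Mg/(2h_0)$, this ratio is at least $1$ with probability at most $e^{-Mg^2/(4h_0)}$. If all $n$ ratios are less than $1$, the inequalities $p_j^*\le L_fS_j(p^*)/e(z_j)$ force $\max_jp_j^*=0$.
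\end{proof}

\section{Appendix: Proof of optimality}

In this section, we prove Theorem \ref{T:opt}. On $B(L-1)$, we have $\rho=1$ and $F_x(s)=s/(e(x)+s)$, and $P$ averages over a unit ball.

\begin{proof}[Proof of (i)]
Put $e_0:=1/R_0$. Then $e_0=1-\gamma$ if $R_0\ge1$, and $1<e_0\le1+2\gamma$ otherwise. It is enough to realize each of the two terms of $b_C$ separately. We use two landscapes, with $L$ large and fixed, and with $C_3$ a large constant:
\[
\begin{array}{llll}
 \text{(I)}& e=e_0\text{ on }B(D),\ e=1/2\text{ elsewhere},&\lambda:=\gamma+D^{-2},&\ell:=2D;\\[2pt]
 \text{(II)}& e(x)=\max\{e_0-\ep|x|/2,\,1/2\},&\lambda:=\gamma+\ep^{2/3},&\ell:=C_3\lambda/\ep.
\end{array}
\]
In both, $0$ is $(\ep,D)$-regular and $e\le e_0$. Consider the shell $\ell<|x|\le\ell+1$. On it, $q(x)=1/2$ in (I), and $q(x)\ge(C_3/2-2)\lambda$ in (II). For any fixed $\delta$, the inequalities defining $\GG_\delta$ hold at all patches in $B(L-2)$ with probability tending to one. Lemma \ref{L:crude}, with $\phi=1$ and centred at the patches in the shell, then shows that $p\ge q+\lambda$ there.

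{\bf O1.} Let $v$ be a continuous convex function with $0<v\le\lambda$ on $B(\ell+1)$, and suppose that
\begin{equation}\label{sub}
 \tfrac12(Pv-v)+q(e_0-e)\ge3\lambda v\quad\text{on }B(\ell).
\end{equation}
We claim that $p(0)\ge q+v(0)/2$ with probability tending to one. For $u:=q+v\le1/2$, we have
\[
 (1-u)Pu-eu=(1-u)(Pv-v)+u(e_0-e)+u(1-e_0-u)\ge0,
\]
because the last term is at least $-3\lambda v$. Thus $F_x(Pu)\ge u$ on $B(\ell)$. For $u':=(1-\iota)u$, with $\iota>0$ small and fixed, the inequality is uniformly strict. So, by Lemma \ref{L:samp}(a), $F_x(Ku')\ge u'$ at all patches in $B(\ell)$, with probability tending to one. Since $p\ge u'$ on the shell, $\max\{p,u'1_{B(\ell)}\}$ satisfies the hypothesis of \eqref{comp}. Hence $p(0)\ge u'(0)$, which proves the claim.

{\bf O2.} Take $v(x):=\lambda\cosh(\mu x_1)/\cosh(\mu(\ell+1))$, with $\mu^2:=12(d+2)\lambda$. Then $Pv-v\ge6\lambda v$, so that \eqref{sub} holds, and $v(0)\ge\lambda e^{-\mu(\ell+1)}$. In (I), this is at least $cD^{-2}e^{-CD\sqrt\gamma}$. In (II), it is at least $c\ep^{2/3}e^{-C\gamma^{3/2}/\ep}$, which is sufficient unless $q\ge\ep^{2/3}$.

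{\bf O3.} If $q\ge\ep^{2/3}$, then $\lambda\le2q$ in (II), and $e_0-e=\ep|x|/2$ on $B(\ell)$. Take
\[
 v(x):=c_1\ep(s^2+x_1^2)^{1/2},\qquad s:=c_2q^{-1/2}\ge1.
\]
For $|x_1|\le s$, we have $Pv-v\ge cc_1\ep/s$ and $3\lambda v\le9c_1c_2^2\ep/s$, so that \eqref{sub} holds if $c_2$ is small. For $|x_1|>s$, we have $3\lambda v\le9c_1q\ep|x|\le q(e_0-e)$ if $c_1$ is small. Also $v\le c_1\ep(s+\ell+1)\le\lambda$ for small $c_1$. Finally, $v(0)=c_1c_2\ep/\sqrt q$.
\end{proof}

\begin{proof}[Proof of (ii)]
We may assume that $\alpha\le1$. Put $N:=q^{s_d}M^{-1/2}$. The hypothesis implies that $q\ge M^\alpha\lambda_M$ and that $N/q\le M^{-\alpha/4}$. Apply Lemma \ref{L:exp} with $\lambda=q$, $D=M$ and $\ep=M^{-3}$, and with $\alpha/20$ in place of $\alpha$. Then $\omega=o(q)$ and $b+\varrho+q\eta^2=o(N)$ as $M\to\infty$.

The function $\tp=p/\phi$ satisfies $\tp=\tilde F_x(Q\tp)$, where
\[
 \tilde F_x(s):=\frac{(1+U)s}{1-q+\phi(1+U)s}.
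\]
Since $U=q\chi+O(\varrho)$ and $\phi(1+U)=1+\chi+O(\eta^2+\varrho)$, we have
\[
 |\tilde F_x(q)-q|\le Cq(\varrho+q\eta^2).
\]
Differentiation shows that $0\le\tilde F_x'(s)\le\theta$ for $s\ge9q/10$, and $\tp\ge9q/10$ on $B(\ell+1)$ as in step C1. So $w:=|\tp-q|$ satisfies $w\le\theta Qw+Cq(\varrho+q\eta^2)$ on $B(\ell)$. Iterating as in step C3 gives $w(0)=o(N)$. Thus, with probability tending to one,
\[
 p(0)-q=q(1-q)\chi(0)+o(N).
\]

Now $G\ge J$, and $G$ has total mass $1/q$, at least half of which lies in $B(Cq^{-1/2})$. By the Cauchy--Schwarz inequality, $\int_{B(D)}G^2\ge cq^{2s_d-2}$. Also $A^{-1}(\int G)^2\le CM^{-d}q^{-2}=o(q^{2s_d-2})$. Up to a constant of size $o(N/q)$, the variable $\chi(0)$ is therefore a sum of independent centred terms, each of size $o(N/q)$, with total variance at least $c(N/q)^2$. The central limit theorem completes the proof.
\end{proof}

\begin{proof}[Proof of (iii)]
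Let $w$ be the largest value of $|p-1/2|$ over the patches in $B(L/2)$. At a patch $x\in B(L/2-1)$,
\[
 \frac{1/2-w}{1+2w}\le\frac{p(x)}{2(1-p(x))}=Kp(x)\le(1+V(x))(1/2+w),
\]
which implies that $V(x)\ge-6w$. It is thus enough to find such a patch with $V(x)\le-s$, where $s:=c\min\{1,\sqrt{\log n/M}\}$.

We have $A\ge n^{1/2}/2$. So, with probability tending to one, the first $\lceil n^{1/5}\rceil$ patches are at mutual distances greater than $2$, and at least $cn^{1/5}$ of them lie in $B(L/2-1)$. Condition on their positions. The numbers $N_l$ of other patches within unit distance of them are multinomial counts, with means at most $v_dM$, and the corresponding values of $1+V$ are $N_l/(v_dM)$. The standard lower bound for binomial tails, from Stirling's formula, gives
\[
 \pr\bigl(N_l\le(1-s)v_dM\bigr)\ge ce^{-CMs^2}\ge cn^{-1/10},
\]
if the constant in $s$ is small. Multinomial counts are negatively associated \cite{JP}, so that $\pr(\bigcap_l\{N_l>u\})\le\prod_l\pr(N_l>u)$ for every $u$. The probability that none of these patches has $V\le-s$ is therefore at most $(1-cn^{-1/10})^{cn^{1/5}}$, which tends to zero.
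\end{proof}

\end{document}
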